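\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ques}{Question}
\newtheorem*{coro}{Corollary}
\newenvironment{defin}{\par\medskip\noindent{\sc Definition}. }{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\sc Notations}. }{\par\medskip}
\newenvironment{remk}{\par\medskip\noindent{\sc Remark}. }{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tF}{\tilde F}
\newcommand{\tG}{\tilde G}
\newcommand{\tP}{\tilde P}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}

\begin{document}
\title{The sharp rate in the $C^0$ rigidity of the double Poisson bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\sl Entov and Polterovich proved that moving two Hamiltonians $F$, $G$ by $\ep$ in the uniform norm lowers $\max\{\{F,G\},F\}+\max\{\{F,G\},G\}$ by at most a constant times $\ep^{1/3}$. They asked whether this power is sharp. We show that the answer depends on the dimension.\\
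On a surface the loss is $O(\ep^{1/2})$ for every pair, and it has exactly this order for an open and dense set of pairs. In dimension at least four it has exactly the order $\ep^{1/3}$ for an open and dense set of pairs.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold without boundary. Our Hamiltonians are smooth functions on $M$ with compact support. If $X_H$ is the Hamiltonian vector field of $H$, the Poisson bracket $\{K,H\}=dK(X_H)$ is the derivative of $K$ along the orbits of $H$. The double brackets of two Hamiltonians involve their second derivatives. Nevertheless the functional
$$\Phi(F,G)=\max\{\{F,G\},F\}+\max\{\{F,G\},G\}$$
is lower semicontinuous for the uniform norm $\|\cdot\|$. More precisely, call $(\tF,\tG)$ {\em $\ep$-close} to $(F,G)$ when $\|\tF-F\|\le\ep$ and $\|\tG-G\|\le\ep$, and put
$$\Dc_\ep(F,G)=\Phi(F,G)-\inf\big\{\Phi(\tF,\tG):\ (\tF,\tG)\text{ is $\ep$-close to }(F,G)\big\}.$$
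M.~Entov and L.~Polterovich proved \cite[Theorem 1.3]{EP2} that for every pair there is a constant $C(F,G)$ such that
\begin{equation}\label{EP}
\Dc_\ep(F,G)\le C(F,G)\,\ep^{1/3}\qquad\text{for all }\ep>0.
\end{equation}
They left the following problem open \cite[Question 1.4]{EP2}.

\begin{ques}\label{Q}
{\rm (M.~Entov and L.~Polterovich)} Is the exponent $1/3$ in \eqref{EP} optimal as $\ep\to0$?
\end{ques}

For the ordinary bracket the corresponding problem is solved. After work of F.~Cardin and C.~Viterbo \cite{CV} and of F.~Zapolsky \cite{Zap}, the lower semicontinuity of $\max\{F,G\}$ was established in \cite{EP1}. L.~Buhovsky \cite{Buh} then showed that the loss is $O(\ep^{2/3})$ and that this power is optimal.

For the double bracket the two terms of $\Phi$ have to be taken together, since neither of them is lower semicontinuous by itself \cite[Theorem 1.1]{EP2}. At the end of section 3 of \cite{EP2} it is observed that $\Dc_\ep=O(\ep^{1/2})$ when the two double brackets have a common maximum point, and $1/2$ is proposed as another candidate for the sharp exponent. We know of no later progress on question \ref{Q}.

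In \cite{Arn}, M.-C.~Arnaud introduced an elementary approach to $C^0$ rigidity. She reads the bracket along one well chosen orbit of the perturbed Hamiltonian, and deduces that for Tonelli Hamiltonians a uniform limit of brackets is the bracket of the limits. Iterated brackets and rates are not considered there. We answer question \ref{Q} in every dimension, and on surfaces we too read the bracket along one orbit.

\begin{nota}
To a pair $(F,G)$ we attach
$$P=\{F,G\},\qquad A=\{P,F\},\qquad B=\{P,G\},\qquad a=\max A.$$
The functions attached to $(\tF,\tG)$ are $\tP$, $\tA$, $\tB$. A bracket has zero integral. Hence $\max A$ and $\max B$ are nonnegative, and $a>0$ unless $A$ vanishes identically.
\end{nota}

\begin{defin}
The pair $(F,G)$ is {\em nondegenerate} if $A$ reaches its maximum at a single point $x_0$ and if
\begin{itemize}
\item the Hessian of $A$ at $x_0$ is negative definite;
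\item $P(x_0)\neq0$ and $B(x_0)<\max B$;
\item when $\dim M\ge4$, the forms $dF$, $dG$, $dP$ are independent at $x_0$.
\end{itemize}
\end{defin}
Such pairs exist on every $M$. They form an open and dense set, in the sense of proposition \ref{Pgen} below.

\begin{thm}\label{Tsurf}
Assume that $\dim M=2$. For every pair $(F,G)$ there is a constant $C$ such that $\Dc_\ep(F,G)\le C\ep^{1/2}$ for all small $\ep>0$. If the pair is nondegenerate, there is also $c>0$ such that $\Dc_\ep(F,G)\ge c\,\ep^{1/2}$ for all small $\ep>0$.
\end{thm}

\begin{thm}\label{Thigh}
Assume that $\dim M\ge4$ and that $(F,G)$ is nondegenerate. There is $c>0$ such that $\Dc_\ep(F,G)\ge c\,\ep^{1/3}$ for all small $\ep>0$. This loss is achieved by perturbing $F$ alone, in an arbitrarily small neighbourhood of $x_0$.
\end{thm}

\begin{remk}
The condition $B(x_0)<\max B$ cannot be removed from theorem \ref{Thigh}, because of the observation of \cite{EP2} recalled above.
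\end{remk}

Together with \eqref{EP}, the two theorems give the following.

\begin{coro}
For every nondegenerate pair, $\Dc_\ep(F,G)$ lies between two positive multiples of $\ep^\gamma$ as $\ep\to0$, where
$$\gamma=\tfrac12\ \text{ if }\dim M=2,\qquad\gamma=\tfrac13\ \text{ if }\dim M\ge4.$$
The answer to question \ref{Q} is negative on every surface and positive on every symplectic manifold of higher dimension.
\end{coro}

The new statements are the upper bound in theorem \ref{Tsurf} and theorem \ref{Thigh}. The lower bound in theorem \ref{Tsurf} comes from a bump function, in the spirit of \cite{Buh}, and is included for completeness.

\subsection*{Ideas of proofs}
The inequality \eqref{EP}, which rests on Hofer geometry, is used only in the corollary. The two theorems are proved without any tool of symplectic topology.
\begin{enumerate}
\item On surfaces we use a second order principle that resembles the ``simple principle'' of \cite{Arn}:

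{\em to bound $\max\tA$ from below, it is enough to find one orbit of $\tF$ that imitates an orbit of $F$ at three points.}

In \cite{Arn} the orbit is found by minimizing the action. On a surface we find it by averaging over the energy, because the area controls the mean travel time of the orbits. Area arguments were applied to the ordinary bracket on surfaces in \cite{Zap} and \cite{SZ}.

\item In higher dimension an orbit can also move sideways inside its energy level. We build a perturbation of size $\ep$ that makes the orbits drift at a speed independent of $\ep$, and that makes $P$ oscillate with amplitude $\ep^{1/2}$. In a ball of radius $r$ the two effects combine to lower $A$ by about $\ep^{1/2}/r$. The room available near a nondegenerate maximum is $r^2$, and equating the two gives $r^2=\ep^{1/3}$.

Two earlier constructions are ancestors of this one. In an example of Polterovich reported in \cite{Hum}, two oscillations produce a bracket that does not oscillate. In \cite[section 4]{EP2}, $F$ is perturbed by an oscillation across its own levels.
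\end{enumerate}

\subsection*{Plan}
\begin{itemize}
\item Section \ref{S2} states four propositions and derives the theorems from them.
\item Section \ref{S3} proves the principle and finds the orbit that it requires on a surface.
\item Section \ref{S4} computes the double brackets of the oscillating perturbation.
\item Section \ref{S5} shows that nondegeneracy is an open and dense condition.
\end{itemize}

\section{Structure of the proofs}\label{S2}

We often use the following coordinates. Suppose that $X_F$ is transverse at $x_0$ to a hypersurface $\Sigma$. Let $t$ be the time along the flow of $F$, counted from $\Sigma$, and let $E=F-F(x_0)$. Then $\{t,E\}=1$. As in the classical proof of Darboux's theorem, $(t,E)$ extends to a chart $x=(t,E,z)$ centred at $x_0$ in which
$$\{f,g\}=f_tg_E-f_Eg_t+\{f,g\}_z.$$
Here $\{\cdot,\cdot\}_z$ is the standard bracket in the variables $z$, which are absent on a surface. We say that this chart is {\em adapted to $\Sigma$}. In it,
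\begin{equation}\label{chart}
P=-G_t,\qquad A=P_t=-G_{tt}.
\end{equation}
Note that $X_F$ does not vanish at a point where $A\ne0$.

Given a small $r>0$, we write $\xi=x/r=(\tau,\eta,\zeta)$ and $\rho=|\xi|$. For a nondegenerate pair there is $c_0>0$ such that, for all small $r$,
\begin{equation}\label{room}
A\le a-c_0r^2\rho^2\ \text{ on the ball }\{\rho\le1\},\qquad A\le a-c_0r^2\ \text{ on the rest of }M.
\end{equation}
The value of the constant $C$ may change from one line to the next.

\subsection{From two propositions to theorem \ref{Tsurf}}

\begin{defin}
A {\em marked arc} of $(F,G)$ is an arc of orbit $\gamma:[s_1,s_3]\to M$ of $F$, together with a time $s_2\in(s_1,s_3)$. Put $T_1=s_2-s_1$, $T_2=s_3-s_2$ and $y_i=-G(\gamma(s_i))$. The {\em acceleration} of the marked arc is
\begin{equation}\label{acc}
\frac{2}{T_1+T_2}\left(\frac{y_1-y_2}{T_1}+\frac{y_3-y_2}{T_2}\right).
\end{equation}
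\end{defin}
This number involves no derivative of $F$ or $G$, and it is unchanged if the three points are listed in the opposite order. The first proposition is analogous to the simple principle. The second one provides the orbit.

\begin{prop}\label{Pprin}
The acceleration of a marked arc of $(F,G)$ is the value of $A$ at some point of the arc.
\end{prop}

\begin{prop}\label{Porb}
Let $M$ be a surface, let $(F,G)$ be a pair with $a>0$, and let $K>0$. There are $C,\ep_0>0$ with the following property. If $0<\ep\le\ep_0$, if $(\tF,\tG)$ is $\ep$-close to $(F,G)$, and if $\tA\le K$ and $\tB\le K$, then $(\tF,\tG)$ has a marked arc whose acceleration is at least $a-C\ep^{1/2}$.
\end{prop}

\noindent{\bf Proof of theorem \ref{Tsurf}.}
For the upper bound it is enough to consider $\ep$-close pairs with $\Phi(\tF,\tG)\le\Phi(F,G)$. Both maxima are nonnegative, so $\tA$ and $\tB$ are at most $K=\Phi(F,G)+1$. If $a>0$, the two propositions give
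$$\max\tA\ge\max A-C\ep^{1/2},$$
and this is obvious if $a=0$. The substitution $(F,G)\mapsto(-G,-F)$ exchanges $A$ and $B$, so the same inequality holds for $B$. Adding the two gives the upper bound.

Now let the pair be nondegenerate. Take an adapted chart at $x_0$ and put $r=\ep^{1/4}$. Fix a smooth function $\beta(\xi)$, supported in the unit ball and equal to $\tau^2/2$ for $\rho\le1/2$. Set
$$\tF=F,\qquad\tG=G+\delta r^4\beta(x/r).$$
By \eqref{chart}, $\tA=A-\delta r^2\beta_{\tau\tau}$. Thus $\tA\le a-\delta r^2$ for $\rho\le1/2$, and $\tA\le a-c_0r^2/4+C\delta r^2$ elsewhere, by \eqref{room}. For a small fixed $\delta>0$ we get $\|\tG-G\|\le\ep$ and $\max\tA\le a-cr^2$. The function $\tB-B$ is $O(r^2)$ and is supported in the ball. Since $B(x_0)<\max B$, we have $\max\tB\le\max B$ for small $r$. Hence $\Dc_\ep\ge cr^2$.\qed

\subsection{From a third proposition to theorem \ref{Thigh}}\label{S22}

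Let $\dim M\ge4$ and let $(F,G)$ be nondegenerate. As $P_0=P(x_0)\ne0$, we can use a chart adapted to $\Sigma=\{G=G(x_0)\}$. Then $G$ is constant on $\{t=0\}$.

We cut the ball of radius $r$ into the slabs
$$S_j=\{|x|\le r,\ jr^3\le E\le(j+1)r^3\},\qquad j\in\mathbb Z.$$
To each nonempty slab we attach the phase
$$\theta_j(z)=P(0,jr^3,z).$$
At $x_0$ the forms $dF$ and $dG$ span the same plane as $dE$ and $dt$. The last condition of nondegeneracy therefore means that $d\theta_0(0)\neq0$. Hence $V=X_{\theta_0}(0)$ is a nonzero vector in the space of the variables $z$.

A {\em profile of size $\kappa$} is a smooth function $k(\xi,s,\phi)$, with $s,\phi\in\R$, such that
\begin{itemize}
\item $k=0$ for $\rho\ge1$;
\item $k$ does not depend on $\phi$ when $s$ lies in some neighbourhood of $\mathbb Z$;
\item $k$ and its derivatives of order one and two are bounded by $\kappa$.
\end{itemize}
We write $k_V$ for the derivative of $k$ with respect to $\zeta$ in the direction $V$. The formula
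\begin{equation}\label{pert}
f(x)=r^6\,k\Big(\frac xr,\ \frac E{r^3},\ \frac{\theta_j(z)}{r^6}\Big)\qquad\text{for }x\in S_j,
\end{equation}
extended by zero outside the ball, defines a smooth function on $M$.

\begin{prop}\label{Posc}
Let $k$ be a profile of size $\kappa\le1$, and let $(\tF,\tG)=(F+f,G)$. For small $r$ we have, on the ball $\{\rho\le1\}$,
\begin{align*}
\tA&=A+r^2P_0\big(k_{s\tau}+k_\phi k_{sV}-k_{s\phi}k_V\big)+O\big(\kappa r^2(r+\rho^2)\big),\\
\tB&=B+O(\kappa).
\end{align*}
The derivatives of $k$ are evaluated at the same point as $k$ in \eqref{pert}. The implied constants depend only on $F$, $G$ and the chart.
\end{prop}

\noindent{\bf Proof of theorem \ref{Thigh}.}
Choose a smooth $1$-periodic function $\chi$ that vanishes near $\mathbb Z$ and satisfies $\int_0^1\chi^2=1$. Then $1-\chi^2$ has a $1$-periodic primitive $\mu$. Choose a linear form $\ell(\zeta)$ with $\ell(V)=-1/P_0$. Choose $\rho_0\in(0,1)$ and smooth functions $\alpha(\xi)$, $\beta(\xi)$, supported in the unit ball, such that
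$$\alpha=\sqrt{1+2\ell(\zeta)}\quad\text{and}\quad\beta=-\tau/P_0\qquad\text{for }\rho\le\rho_0.$$
For a small $\delta>0$ we take
$$k=\delta\,\alpha(\xi)\,q(s,\phi)+\delta^2\beta(\xi)\,\mu(s),\qquad q(s,\phi)=\chi(s)\cos(\phi+s).$$
This is a profile of size $\kappa\le C\delta$. From here on, $C$ depends neither on $\delta$ nor on $r$.

With $\psi=\phi+s$ we compute
\begin{align*}
q_\phi q_s-q_{s\phi}\,q&=-\chi\sin\psi\,(\chi'\cos\psi-\chi\sin\psi)+(\chi'\sin\psi+\chi\cos\psi)\,\chi\cos\psi\\
&=\chi^2.
\end{align*}
For $\rho\le\rho_0$ we have $\alpha_\tau=\beta_V=0$ and $\alpha\alpha_V=\beta_\tau=-1/P_0$. Therefore
$$P_0\big(k_\phi k_{sV}-k_{s\phi}k_V\big)=-\delta^2\chi^2,\qquad P_0\,k_{s\tau}=-\delta^2(1-\chi^2).$$
The sum of these two terms is the constant $-\delta^2$. Thus the first term of $k$ lowers $A$ inside each slab, and the second one spreads the gain up to the walls. Proposition \ref{Posc} and \eqref{room} now give
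\begin{align*}
\tA&\le a-\delta^2r^2-(c_0-C\delta)\,r^2\rho^2+C\delta r^3&&\text{for }\rho\le\rho_0,\\
\tA&\le a-c_0\rho_0^2\,r^2+C\delta r^2&&\text{for }\rho_0\le\rho\le1,\\
\tA&=A\le a-c_0r^2&&\text{outside the ball.}
\end{align*}
Moreover $\tB\le B(x_0)+Cr+C\delta$ in the ball, and $\tB=B$ outside.

We fix $\delta$ so small that $\kappa\le1$, that $C\delta\le c_0\rho_0^2/2$ and that $B(x_0)+C\delta<\max B$. Put $c=\min(\delta^2,c_0\rho_0^2)/2$. For all small $r$ we obtain
$$\|f\|\le r^6,\qquad\max\tA\le a-cr^2,\qquad\max\tB\le\max B.$$
Taking $r=\ep^{1/6}$ gives $\Dc_\ep(F,G)\ge c\,\ep^{1/3}$.\qed

\medskip
The last proposition shows that the hypothesis of nondegeneracy is mild.

\begin{prop}\label{Pgen}
Let $L\subset M$ be a compact set with nonempty interior. Among the pairs of Hamiltonians supported in $L$, the nondegenerate ones form an open and dense set for the $C^\infty$ topology.
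\end{prop}

\section{Proof of propositions \ref{Pprin} and \ref{Porb}}\label{S3}

\subsection{Proof of proposition \ref{Pprin}}
Let $y(s)=-G(\gamma(s))$. Then $y'=P\circ\gamma$ and $y''=A\circ\gamma$. The number \eqref{acc} is the second derivative of the polynomial of degree at most two that agrees with $y$ at $s_1$, $s_2$, $s_3$. Apply Rolle's theorem twice to the difference between $y$ and this polynomial.\qed

\subsection{Proof of proposition \ref{Porb}}
Put $r=\ep^{1/4}$ and let $x_0$ be any maximum point of $A$. Since $dA(x_0)=0$,
\begin{equation}\label{flat}
A\ge a-Cr^2\quad\text{at all points within distance $O(r)$ of }x_0.
\end{equation}
The constants below depend only on $F$, $G$, $x_0$ and $K$. The argument is local, so we subtract $F(x_0)$ from $F$ and $\tF$, and $G(x_0)$ from $G$ and $\tG$. There are two cases.

\bigskip
\noindent{\bf First case: $P(x_0)=0$.}
As $dP(X_F)=a>0$ at $x_0$, the set $\{P=0\}$ is locally a curve transverse to $X_F$. We use a chart $(t,E)$ adapted to this curve, so that $G_t(0,E)=0$. By \eqref{chart}, \eqref{flat} and Taylor's formula,
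\begin{equation}\label{well}
G(0,E)-G(\pm r,E)\ge\tfrac12(a-Cr^2)\,r^2\qquad\text{for }|E|\le2r.
\end{equation}

Let $Q=[-r,r]\times[-2r,2r]$. By Sard's theorem, almost every $e\in[-r,r]$ is a regular value of $\tF$ and of its restrictions to the two sides $\{t=\pm r\}$ of $Q$. We have $\tF<e$ on the bottom of $Q$ and $\tF>e$ on its top. So $Q\cap\{\tF=e\}$ is a compact one-dimensional manifold, with an odd number of boundary points on each of the two sides and no other boundary point. One of its components therefore joins the two sides. This component is an arc of orbit of $\tF$.

Let $\Theta(e)$ be the total time that the flow of $\tF$ takes to run through all the components of $Q\cap\{\tF=e\}$. The coarea formula gives
$$\int_{-r}^r\Theta(e)\,de\le{\rm area}\big(Q\cap\{|\tF|\le r\}\big)\le4r(r+\ep).$$
We can thus choose $e$ so that the arc joining the two sides has duration $T_1+T_2\le2(r+\ep)$. We mark on it a point where $t=0$.

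Along the arc we have $|E-e|\le\ep$. Using \eqref{well} and $\ep=r^4$, we see that the values $y_i$ of $-\tG$ satisfy
$$\min(y_1-y_2,\ y_3-y_2)\ge\Delta,\qquad\text{where }\Delta=\tfrac12(a-Cr^2)\,r^2>0.$$
The acceleration is therefore at least
$$\frac{2\Delta}{T_1T_2}\ge\frac{8\Delta}{(T_1+T_2)^2}\ge\frac{2\Delta}{(r+\ep)^2}\ge a-Cr^2.$$

\bigskip
\noindent{\bf Second case: $P(x_0)\neq0$.}
Now $(u,v)=(F,G)$ are coordinates near $x_0$, and the area measure is $|\omega|=\sigma\,du\,dv$ with $\sigma=1/|P|$. Let $b=|P(x_0)|/2$. Fix $d>0$ so small that the square $D=[-3d,3d]^2$ lies in the chart, that $|P|\ge b$ on $D$, and that $128Kd\le b^2$. We assume $\ep\le d/8$.

The map $\Psi=(\tF,\tG):D\to\R^2$ moves points by at most $\ep$ for the maximum norm, and $\Psi^*|du\wedge dv|=|\tP|\,|\omega|$.

For a closed rectangle $S$ with sides parallel to the axes, let $S^+$ and $S^-$ be the rectangles obtained by pushing the sides outwards and inwards by $\ep$. If a continuous map $g:S\to\R^2$ moves points by at most $\ep$, then
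\begin{equation}\label{Brouwer}
S^-\subset g(S)\subset S^+.
\end{equation}
Indeed, for $w\in S^-$ the map $x\mapsto w+x-g(x)$ sends $S$ into itself, and Brouwer's theorem gives a fixed point.

\begin{lemma}\label{Llift}
There is a smooth map $\Gamma:R=[-d/2,d/2]^2\to D$ such that $\Psi\circ\Gamma={\rm id}$. The function $\tilde\sigma=1/|\tP\circ\Gamma|$ satisfies
\begin{equation}\label{mono}
\tilde\sigma\le C,\qquad\partial_u\tilde\sigma\ge-C,\qquad\partial_v\tilde\sigma\le C.
\end{equation}
\end{lemma}

\noindent{\bf Proof of lemma \ref{Llift}.}
Let $S=[d,2d]\times[-2d,-d]$. By \eqref{Brouwer} and the area formula,
$$\int_S|\tP|\,|\omega|\ge(d-2\ep)^2\ge d^2/2,\qquad\text{whereas}\qquad\int_S|\omega|\le d^2/b.$$
So there is $x_1\in S$ with $|\tP(x_1)|\ge b/2$. Put $(u_1,v_1)=\Psi(x_1)$ and $R_1=[-d,u_1]\times[v_1,d]$. Then $R\subset R_1$, and $R_1^+$ lies in the interior of $D$.

On $\{\tP\neq0\}$ consider the vector fields $Y=X_{\tG}/\tP$ and $Z=-X_{\tF}/\tP$. They satisfy $d\Psi(Y)=\partial_u$ and $d\Psi(Z)=\partial_v$, and
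\begin{equation}\label{YZ}
Y(\tP^2)=2\tB\le2K,\qquad Z(\tP^2)=-2\tA\ge-2K.
\end{equation}
Given $(u,v)\in R_1$, start from $x_1$, follow $-Y$ for the time $u_1-u$, and then follow $Z$ for the time $v-v_1$. The total time is at most $8d$. As long as this path is defined, its image by $\Psi$ stays in $R_1$, so the path stays in $R_1^+$. By \eqref{YZ} it also stays in the set where
$$\tP^2\ge b^2/4-16Kd\ge b^2/8.$$
It thus remains in a compact part of the domain of $Y$ and $Z$, and is defined up to the end. Let $\Gamma(u,v)$ be its endpoint.

The map $\Gamma$ is smooth, $\Psi\circ\Gamma={\rm id}$ and $\tilde\sigma\le\sqrt8/b$. Since $d\Gamma$ is the inverse of $d\Psi$, we have $\partial_u\Gamma=Y$ and $\partial_v\Gamma=Z$ everywhere. Then \eqref{YZ} gives $\partial_u\tilde\sigma=-\tilde\sigma^3\,\tB\circ\Gamma$ and $\partial_v\tilde\sigma=\tilde\sigma^3\,\tA\circ\Gamma$, and \eqref{mono} follows.\qed

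\medskip
The map $\Gamma$ is injective, it moves points by at most $\ep$, and $\Gamma^*|\omega|=\tilde\sigma\,du\,dv$. By \eqref{Brouwer}, if $S\subset R$ is a rectangle whose sides are at most $l$, with $l\ge\ep$, then
\begin{equation}\label{mean}
\Big|\int_S(\tilde\sigma-\sigma)\,du\,dv\Big|=\big|{\rm area}\,\Gamma(S)-{\rm area}\,S\big|\le C\ep\,l,
\end{equation}
where the areas are measured with $|\omega|$.

This estimate on averages gives a pointwise one. Let $w=(u,v)\in[-r,r]^2$ and $S=[u,u+r^2]\times[v-r^2,v]$. By \eqref{mono}, $\tilde\sigma(w)\le\tilde\sigma(w')+Cr^2$ for every $w'\in S$. We average over $S$ and use \eqref{mean} with $l=r^2$. As $\ep=r^4$ and $\sigma$ is smooth and bounded below, we get
\begin{equation}\label{point}
\tilde\sigma\le(1+Cr^2)\,\sigma\qquad\text{on }[-r,r]^2.
\end{equation}

For $|u|\le r$, the curve $v\mapsto\Gamma(u,v)$, $|v|\le r$, is a reparametrized arc of orbit of $\tF$. Along it $\tG=v$, and the element of time is $\tilde\sigma\,|dv|$. We mark the point $v=0$. The durations of the two halves are
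$$\tilde T_+(u)=\int_0^r\tilde\sigma(u,v)\,dv,\qquad\tilde T_-(u)=\int_{-r}^0\tilde\sigma(u,v)\,dv,$$
and by \eqref{acc} the acceleration of this marked arc is
$$\frac{2r\,(\tilde T_+-\tilde T_-)}{\tilde\Pi},\qquad\text{where }\tilde\Pi=\tilde T_+\tilde T_-(\tilde T_++\tilde T_-).$$
Define $T_\pm(u)$ and $\Pi(u)$ in the same way from $\sigma$. They describe marked arcs of $(F,G)$. So proposition \ref{Pprin} and \eqref{flat} give
$$2r\,(T_+-T_-)\ge(a-Cr^2)\,\Pi\qquad\text{for all }|u|\le r.$$
We also have $\Pi\ge r^3/C$, and $\tilde\Pi\le(1+Cr^2)\Pi$ by \eqref{point}.

It remains to choose the orbit. By \eqref{mean}, $\big|\int_{-r}^r(\tilde T_\pm-T_\pm)\,du\big|\le C\ep r$. Hence there is $u\in[-r,r]$ for which $\tilde T_+-\tilde T_-\ge T_+-T_--C\ep$. For this value of $u$,
$$2r\,(\tilde T_+-\tilde T_-)\ge(a-Cr^2)\,\Pi-Cr^5\ge(a-Cr^2)\,\Pi>0.$$
Dividing by $\tilde\Pi$, we find an acceleration at least $a-Cr^2=a-C\ep^{1/2}$.\qed

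\section{Proof of proposition \ref{Posc}}\label{S4}

We keep the notations of section \ref{S22} and work on one slab $S_j$. All the estimates are uniform in $j$, $r$ and $k$. Put
$$\Lambda=r+\rho^2\le2,\qquad p_j=\{\theta_j,P\},\qquad w_j=\{\theta_j,G\}.$$
The phase $\theta_j$ commutes with $F$. It was chosen so as to nearly commute with $P$ and $G$ on its own slab.

\begin{lemma}\label{Lphase}
On $S_j$ we have
$$w_j=O(r^3\Lambda),\qquad|p_j|+|\partial_tw_j|+|d_zw_j|=O(r^2\Lambda),\qquad\partial_Ew_j=O(r).$$
\end{lemma}

\noindent{\bf Proof of lemma \ref{Lphase}.}
Since $\theta_j$ depends only on $z$, we have $\{\theta_j,\cdot\}=\{\theta_j,\cdot\}_z$. The derivatives of $p_j$ of any given order are bounded uniformly in $j$ and $r$.

On $\{t=0,\ E=jr^3\}$ we have $P=\theta_j$, so $p_j$ vanishes identically there. Hence $p_j$ and $d_zp_j$ are $O(r^3)$ on $S_j\cap\{t=0\}$. Moreover $\partial_tp_j=\{\theta_j,A\}_z=O(|x|)$, because $dA(x_0)=0$. The segment from $(0,E,z)$ to $x=(t,E,z)$ stays in $S_j$, and its points have norm at most $|x|$. Integrating along it gives
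$$p_j=O(r^3+|x|^2),\qquad d_zp_j=O(r^3+|x|),\qquad\partial_Ep_j=O(1).$$
Next, $w_j=0$ on $\{t=0\}$, because $G$ is constant there, and $\partial_tw_j=-p_j$ by \eqref{chart}. A second integration gives
$$w_j=O(r^3|x|+|x|^3),\qquad d_zw_j=O(r^3|x|+|x|^2),\qquad\partial_Ew_j=O(|x|).$$
We conclude with $|x|=r\rho\le r$.\qed

\medskip
For a function $g(x,\phi)$ write $\hat g(x)=g(x,\theta_j(z)/r^6)$. Derivatives and brackets of functions without a hat are taken with $\phi$ fixed, and are then evaluated at $\phi=\theta_j(z)/r^6$. Since $\{\theta_j,\theta_j\}=0$, the chain rule gives
\begin{equation}\label{chain}
\{\hat g,\hat h\}=\{g,h\}+r^{-6}\big(h_\phi\{g,\theta_j\}+g_\phi\{\theta_j,h\}\big).
\end{equation}
The absence of a term in $r^{-12}$ is what allows so fast an oscillation.

We have $f=\hat u$, where $u(x,\phi)=r^6k(x/r,E/r^3,\phi)$, and
\begin{equation}\label{du}
u_t=r^5k_\tau,\qquad u_E=r^3k_s+r^5k_\eta,\qquad d_zu=r^5d_\zeta k,\qquad u_\phi=r^6k_\phi.
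\end{equation}
By \eqref{chart}, $\{u,G\}=Pu_E+G_Eu_t+\{u,G\}_z$. So \eqref{chain} gives $\tP=P+\hat h$, with
$$h=r^3Pk_s+w_jk_\phi+r^5m.$$
Here $m$ is a linear combination of the first derivatives of $k$ in $\xi$, whose coefficients are fixed smooth functions of $x$.

We now differentiate $h$. When it falls on $k$, a derivative in $t$ or $z$ costs a factor $r^{-1}$, a derivative in $E$ costs at most $r^{-3}$, and a derivative in $\phi$ costs nothing. Using lemma \ref{Lphase}, together with $P=P_0+O(r)$ and $r\le\Lambda$, we get
\begin{equation}\label{dh}
\begin{aligned}
h_t&=r^2P_0\,k_{s\tau}+O(\kappa r^2\Lambda),&\qquad d_zh&=r^2P_0\,d_\zeta k_s+O(\kappa r^2\Lambda),\\
h_\phi&=r^3P_0\,k_{s\phi}+O(\kappa r^3\Lambda),&\qquad h_E&=O(\kappa).
\end{aligned}
\end{equation}

The second bracket is now easy to estimate. By \eqref{chain},
$$\tB-B=\{\hat h,G\}=\{h,G\}+r^{-6}h_\phi w_j=O(\kappa),$$
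because $h_\phi=O(\kappa r^3)$ and $w_j=O(r^3)$.

For the first bracket, $F=F(x_0)+E$ gives
$$\tA=\{P+\hat h,F+\hat u\}=A+h_t+\{P,\hat u\}+\{\hat h,\hat u\}.$$
The term $h_t$ is given by \eqref{dh}. By \eqref{chain}, \eqref{du} and lemma \ref{Lphase},
$$\{P,\hat u\}=\{P,u\}-k_\phi\,p_j=O(\kappa r^3)+O(\kappa r^2\Lambda)=O(\kappa r^2\Lambda).$$
The last term is
$$\{\hat h,\hat u\}=\{h,u\}+k_\phi\{h,\theta_j\}-r^{-6}h_\phi\{u,\theta_j\}.$$
By \eqref{du} and \eqref{dh}, $\{h,u\}=h_tu_E-h_Eu_t+\{h,u\}_z=O(\kappa r^5)$. Since $X_{\theta_j}=V+O(r)$ on $S_j$, the same formulas give
$$\{h,\theta_j\}=r^2P_0\,k_{sV}+O(\kappa r^2\Lambda),\qquad\{u,\theta_j\}=r^5k_V+O(\kappa r^6).$$
As $\kappa\le1$, we deduce
$$\{\hat h,\hat u\}=r^2P_0\big(k_\phi k_{sV}-k_{s\phi}k_V\big)+O(\kappa r^2\Lambda).$$
Adding the three terms gives the stated formula for $\tA$.\qed

\section{Proof of proposition \ref{Pgen}}\label{S5}

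A unique maximum point with definite Hessian persists, and moves continuously, under $C^2$-small changes of $A$. The other conditions are open at that point. So nondegeneracy is an open condition. For density we make a finite number of arbitrarily small perturbations, all supported in $L$.

\medskip
\noindent{\em Making $a$ positive.} Take a pair $(f,g)$ supported in $L$ such that $\{\{f,g\},f\}$ is nonzero at some point. At that point the function $A$ of the pair $(F+\lambda f,G+\lambda g)$ is a polynomial of degree exactly three in $\lambda$. So it is nonzero for small $\lambda\ne0$, and we may assume that $a>0$. From now on $F$ is fixed.

\medskip
\noindent{\em Making the maximum point unique.} We use Mazur's argument on the differentiability of convex functions. The function $N(G)=\max(-X_F^2G)=\max A$ is convex and continuous on the separable Fr\'echet space of Hamiltonians supported in $L$. For a given $g$, the set of those $G$ for which
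$$\inf_{\lambda>0}\frac{N(G+\lambda g)+N(G-\lambda g)-2N(G)}{\lambda}=0$$
is a $G_\delta$. It is dense, because a convex function of one variable is differentiable outside a countable set. By Baire's theorem we may assume that this equality holds for all $g$ in a countable dense set, and still that $a>0$.

If $x_0$ and $x_1$ are maximum points of $A$, the quotient above is at least $X_F^2g(x_1)-X_F^2g(x_0)$. By symmetry and density, $X_F^2g(x_0)=X_F^2g(x_1)$ for every $g$ supported in $L$. Now $X_F(x_0)\neq0$, so $x_0$ is interior to $L$. There are functions $g$ with arbitrarily small support around $x_0$ and with $X_F^2g(x_0)\ne0$. Hence $x_1=x_0$.

\medskip
\noindent{\em The conditions at $x_0$.} Take an adapted chart at $x_0$. We add to $G$, one after the other, small multiples $\lambda g$ of functions supported near $x_0$. Below we prescribe $g$ only in a smaller neighbourhood of $x_0$. Outside that neighbourhood $A$ is bounded away from $a$, so no new maximum point appears there when $\lambda$ is small. By \eqref{chart}, $P$ changes by $-\lambda g_t$ and $A$ changes by $-\lambda g_{tt}$.
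\begin{itemize}
\item Take $g$ with $g_{tt}=|x|^2$, and $\lambda>0$. The point $x_0$ remains the only maximum point, and the Hessian becomes negative definite. The next three choices have $g_{tt}=0$, so they do not change $A$ near $x_0$.
\item With $g=t$ we obtain $P(x_0)\neq0$.
\item If $\dim M\ge4$, take $g=tz_1$. This leaves $dF$, $dG$ and $P$ unchanged at $x_0$, and adds $-\lambda\,dz_1$ to $dP$. As $G_t(x_0)\ne0$, the form $dz_1$ is not in the span of $dF$ and $dG$. So $dF$, $dG$, $dP$ are independent at $x_0$ for all but at most one value of $\lambda$.
\item Take $g=tE^2$. This leaves the $2$-jet of $G$ at $x_0$ unchanged, and adds $-2\lambda P(x_0)\,dE$ to $dB(x_0)$. We can thus obtain $dB(x_0)\neq0$, which implies $B(x_0)<\max B$.
\end{itemize}
The resulting pair is nondegenerate.\qed

\end{document}
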